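\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title{Conjugacy Growth of Commutators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the free group $F_r$ of rank $r>1$, and for the free product $G_1*G_2$ of two nontrivial finite groups, Park found asymptotic formulas for the number of conjugacy classes of commutators of length $k$. We give a short proof of both formulas, with the same error terms. Like Park, we start from Wicks' description of commutators. The case analysis of the original proof is replaced by one observation: if two Wicks decompositions of a cyclic word match the same pair of positions, then they have a whole block in common. The argument also gives the asymptotic for $G_1*G_2$ when $k\equiv 2 \pmod 4$.
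\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a group $G$ and a finite generating set $\cS=\cS^{-1}$, whose members we call \emph{letters}. The \emph{length} of a conjugacy class is the least number of letters needed to spell one of its elements. The study of conjugacy growth asks how many classes have length $k$, and how many of these have a prescribed property.

We consider two families of groups. In the free group $F_r$ with $r>1$, the letters are the elements of a basis and their inverses, and a word is \emph{reduced} if no two adjacent letters are inverse to each other. In the free product $G_1*G_2$ of two nontrivial finite groups, the letters are the nontrivial elements of the factors, and a word is \emph{reduced} if adjacent letters lie in different factors. In both settings, a reduced word is \emph{cyclically reduced} if its last and first letters obey the same rule. For $k\ge2$, the conjugacy classes of length $k$ correspond bijectively to the rotation orbits of cyclically reduced words of length $k$; see \cite[Chapters I and IV]{LS}.

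\subsection{Motivation and main results}

Rivin~\cite{rivin} and Sharp~\cite{sharp} counted the cyclically reduced words that lie in the commutator subgroup of $F_r$. Park~\cite{park} then studied the number $N_G(k)$ of conjugacy classes of length $k$ that consist of single commutators $[X,Y]=XYX^{-1}Y^{-1}$. His starting point, and ours, is the following normal form.

\begin{definition}
A \emph{Wicks commutator} of $F_r$ is a word $ABCA^{-1}B^{-1}C^{-1}$ that is cyclically reduced as written. The blocks $A$, $B$ and $C$ may be empty.
\end{definition}

Wicks~\cite{wicks} proved that the commutators of $F_r$ are exactly the conjugates of Wicks commutators. We use this to give a new proof of \cite[Theorem 1.2]{park}.

\begin{theorem}[Park]\label{thm1}
For even $k>0$,
\[
N_{F_r}(k)=\frac{(2r-2)^2(2r-1)^{\frac k2-1}}{96r}\left(k^2+O_r(k)\right),
\]
with an effectively computable implied constant.
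\end{theorem}

The same argument applies to free products.

\begin{theorem}\label{thm2}
Put $a=|G_1|-1$ and $b=|G_2|-1$, and let $k>0$. If $k\equiv0\pmod 4$, then
\begin{equation}\label{eq:zero}
N_{G_1*G_2}(k)=\frac{a(b-1)^2+(a-1)^2b}{192}\,k^2(ab)^{\frac k4-1}+O_{a,b}\left(k(ab)^{\frac k4}\right).
\end{equation}
If $k\equiv2\pmod4$, then
\begin{equation}\label{eq:two}
N_{G_1*G_2}(k)=\frac{(a-1)(b-1)}{96}\,k^2(ab)^{\frac{k-2}4}+O_{a,b}\left(k(ab)^{\frac k4}\right).
\end{equation}
Both implied constants are effectively computable.
\end{theorem}

Formula \eqref{eq:zero} is \cite[Theorem 1.4]{park}. Formula \eqref{eq:two} corrects the remark preceding that theorem in the arXiv version of \cite{park}, which rules out lengths $k\equiv2\pmod4$. Such lengths occur whenever both factors have order at least $3$. For example, $(xy)^3$ is a commutator if $x\in G_1$ and $y\in G_2$ have order $3$ \cite[Theorem 1]{CER}.

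\subsection{Geometric context and related work}

A loop represents a commutator exactly when it bounds a map of a one-holed torus. The theorems therefore count such loops by word length, and \cite[Section 1]{park} discusses the applications to hyperbolic orbifolds and the connection with Markoff-type equations.

Erlandsson and Souto~\cite{ES} counted geodesics of any given commutator length on a closed hyperbolic surface, by counting maps of trivalent graphs and bounding the number of curves that arise twice. Recently, Chakraborty, Choi and Nag~\cite{CCN} found the order of growth of the number of conjugacy classes of any given commutator length in a non-elementary hyperbolic group. For free groups they also find the leading constant, and so recover the main term of Theorem~\ref{thm1}. Their main theorems are much more general than ours, but they do not include the error term or the constants in Theorem~\ref{thm2}.

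\subsection{Strategy of proof}

We write a word around a circle and call the six points that separate the blocks of a Wicks commutator a \emph{frame}. It is easy to count the words that fit a given frame. The difficulty, which takes up most of the proofs in \cite{park}, is to show that few words fit two frames.

Each frame matches a position with another one carrying the inverse letter. Wherever two frames match differently, a word fitting both loses some freedom. This idea is Park's, and it is developed systematically in \cite{CCN} under the name \emph{combinatorial reduction}. Park treats the positions where the two matchings agree by cases, according to the blocks that contain them. The comparison in \cite{CCN} assumes that all blocks are long.

We avoid both the cases and the length assumption by noting that a block is a \emph{maximal} stretch on which the word cancels against its reflection (Lemma~\ref{lem:rigid}). This is a form of the familiar fact that a trivalent fat graph with reduced boundary is folded; for that setting, see \cite{CW}. It follows that two frames fitting the same word disagree everywhere outside their common blocks, and a single convergent series then bounds all of the overcounting. Our computation of the main term in $F_r$ is the usual count of labellings of a trivalent graph, as in \cite[Section 1.2]{CCN}.

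Section~\ref{sec:thm1} proves Theorem~\ref{thm1}, Section~\ref{sec:thm2} proves Theorem~\ref{thm2}, and Section~\ref{sec:conclusion} contains some final remarks. Apart from the standard description of conjugacy classes recalled above, the only results we quote are the two theorems of Wicks. Throughout, $k=2n$, and we may assume that $n\ge3$. All implied constants are effective and depend only on $r$, or only on $a$ and $b$.

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

\subsection{Counting the words of $F_r$ that fit a frame}

Put $q=2r-1$, so that there are $O(q^j)$ reduced words of length $j$. We write a word $w$ of length $2n$ around the circle $\RR/2n\ZZ$, with one letter $w(x)$ at each of the \emph{positions} $x=\frac12,\frac32,\dots,2n-\frac12$. Words that differ by a rotation are not identified.

\begin{definition}\label{def:frame}
A \emph{frame} $S$ is a set of three antipodal pairs of integer points of $\RR/2n\ZZ$. These six \emph{corners} cut the circle into six open arcs, called \emph{sides}. For $x$ on the side $(s,t)$, put
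\[
\sigma_S(x)=s+t+n-x.
\]
\end{definition}

There are $\binom n3$ frames. The map $\sigma_S$ reflects each side onto the opposite side, so it is an involution without fixed points. A cyclically reduced word $w$ \emph{fits} $S$ if
\begin{equation}\label{eq:fit}
w(\sigma_S(x))=w(x)^{-1}\qquad\text{for every position $x$ on a side of $S$.}
\end{equation}
Equivalently, the six sides, read from any corner, carry nonempty words $A,B,C,A^{-1},B^{-1},C^{-1}$. Let $\cW_S$ be the set of words that fit $S$, and let $\cW=\bigcup_S\cW_S$. The set $\cW$ is invariant under rotation.

A Wicks commutator with an empty block has the form $ABA^{-1}B^{-1}$. It is determined by the reduced word $AB$ and a point at which to cut it, so there are $O(nq^n)$ of these. Wicks' theorem therefore gives
\begin{equation}\label{eq:reduce}
N_G(2n)=\#\{\text{rotation orbits in }\cW\}+O(nq^n)
\end{equation}
for $G=F_r$.

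\begin{lemma}\label{lem:main}
We have
\[
\sum_S|\cW_S|=\binom n3\frac{(q-1)^2q^{n-1}}{2r}+O(n^2q^n).
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix indexed by the letters with $M_{gh}=0$ if $h=g^{-1}$, and $M_{gh}=1$ otherwise. It multiplies constant vectors by $q$. On their orthogonal complement it acts as the negative of a permutation matrix, hence as an isometry. The number of reduced words of length $\ell\ge1$ with first letter $g$ and last letter $h$ is therefore
\[
(M^{\ell-1})_{gh}=\frac{q^{\ell-1}}{2r}+O(1).
\]

Let $A,B,C$ be nonempty reduced words. Inspecting the six junctions shows that the word $ABCA^{-1}B^{-1}C^{-1}$ is cyclically reduced if and only if
\begin{equation}\label{eq:distinct}
A,\ B^{-1},\ C\ \text{ have three distinct first letters and three distinct last letters.}
\end{equation}
There are $(2rq(q-1))^2$ ways to prescribe these letters. So if $S$ has side lengths $\ell_1,\ell_2,\ell_3$, where $\ell_1+\ell_2+\ell_3=n$, then
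\[
|\cW_S|=(2rq(q-1))^2\left(\frac{q^{n-3}}{(2r)^3}+O\left(q^{n-\min\ell_i}\right)\right)
=\frac{(q-1)^2q^{n-1}}{2r}+O\left(q^{n-\min\ell_i}\right).
\]
Each value of $\min\ell_i$ occurs for at most $n^2$ frames, so the errors add up to $O(n^2q^n)$.
\end{proof}

\subsection{Two frames rarely fit the same word}

\begin{lemma}\label{lem:rigid}
Suppose that some word fits both $S$ and $T$, and that $\sigma_S(x)=\sigma_T(x)$ for a position $x$. Then $x$ lies on a common side of $S$ and $T$.
\end{lemma}

\begin{proof}
Let $w$ be the word, let $(s,t)$ be the side of $S$ containing $x$, and put $c=x+\sigma_S(x)=s+t+n$. The equation
\begin{equation}\label{eq:mirror}
w(c-y)=w(y)^{-1}
\end{equation}
holds at every position $y\in(s,t)$. Read $w$ from $s$ as $ABCA^{-1}B^{-1}C^{-1}$. At $y=s-\frac12$, the equation says that $B^{-1}$ and $C$ have the same first letter. At $y=t+\frac12$, it says that they have the same last letter. Both statements are false by \eqref{eq:distinct}.

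Thus the positions in $(s,t)$ form the maximal run of consecutive positions around $x$ on which \eqref{eq:mirror} holds. This describes the side in terms of $w$, $x$ and $c$ alone, and these data are the same for $T$.
\end{proof}

For distinct frames $S$ and $T$, let $U$ be the complement in the circle of their common sides, and write $2d(S,T)$ for the length of $U$.

\begin{lemma}\label{lem:pair}
If $S\ne T$ and $d=d(S,T)$, then $|\cW_S\cap\cW_T|\ll q^{n-d/3}$.
\end{lemma}

\begin{proof}
Assume that the intersection is nonempty. Form a graph on the positions by joining each $x$ to $\sigma_S(x)$ and to $\sigma_T(x)$, and let $m(x)$ be the number of positions in the component of $x$. We always have $m(x)\ge2$. If $x\in U$, then $x$, $\sigma_S(x)$ and $\sigma_T(x)$ are distinct by Lemma~\ref{lem:rigid}, so $m(x)\ge3$. Hence the number of components is
\[
\sum_x\frac1{m(x)}\le\frac{2n-2d}{2}+\frac{2d}{3}=n-\frac d3.
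\]
Now spell a word of $\cW_S\cap\cW_T$ from left to right. There are $2r$ choices for the first letter and at most $q$ for each later one. By \eqref{eq:fit}, a letter is forced unless its position is the first in its component. The bound follows.
\end{proof}

\begin{lemma}\label{lem:orbits}
The number of rotation orbits in $\cW$ is $\frac1{2n}\sum_S|\cW_S|+O(q^n)$.
\end{lemma}

\begin{proof}
There are at most $n^6$ pairs of frames with no common side, and these have $d(S,T)=n$. Any other two distinct frames share exactly one pair of opposite sides, because two such pairs determine a frame. For a given value $d=d(S,T)<n$, the shared pair can be placed in $n$ ways, and the remaining pair of corners of each frame in $d-1$ ways. Lemma~\ref{lem:pair} now gives
\begin{equation}\label{eq:overlap}
0\le\sum_S|\cW_S|-|\cW|\le\sum_{S\ne T}|\cW_S\cap\cW_T|
\ll n^6q^{2n/3}+nq^n\sum_{d\ge1}d^2q^{-d/3}\ll nq^n.
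\end{equation}
An orbit has $2n$ elements unless its words are powers of reduced words of length at most $n$. There are $O\big(\sum_{j\le n}q^j\big)=O(q^n)$ such powers, so the number of orbits is $|\cW|/(2n)+O(q^n)$. Together with \eqref{eq:overlap}, this proves the lemma.
\end{proof}

Combining \eqref{eq:reduce} with Lemmas~\ref{lem:main} and~\ref{lem:orbits}, we obtain
\[
N_{F_r}(2n)=\frac{n^2}{12}\cdot\frac{(2r-2)^2(2r-1)^{n-1}}{2r}+O(nq^n).
\]
Since $n=k/2$, this is Theorem~\ref{thm1}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

\subsection{Counting the words of $G_1*G_2$ that fit a frame}

Put $q=\sqrt{ab}$, so that there are again $O(q^j)$ reduced words of length $j$. If $a=b=1$, then there is only one conjugacy class of length $2n$ and both main terms vanish, so the theorem holds. We therefore assume that $q>1$.

We need the following part of Wicks' theorem for free products \cite[Lemma 6]{wicks}, which we take in the formulation of \cite[Lemma 4]{CER}.

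\begin{theorem}[Wicks]\label{thm:wicks}
A commutator of $G_1*G_2$ that is not conjugate into a factor has a conjugate of the form $A\al_1A^{-1}\al_2$, or $A\al_1B\al_2A^{-1}\al_3B^{-1}\al_4$, or
\begin{equation}\label{eq:hex}
A\al_1B\be_1C\al_2A^{-1}\be_2B^{-1}\al_3C^{-1}\be_3,
\qquad\text{where }\ \al_3\al_2\al_1=\be_3\be_2\be_1=1.
\end{equation}
Here $A,B,C$ are reduced words, the $\al_i$ and $\be_i$ lie in $G_1\cup G_2$, and the product is cyclically reduced as written once its trivial terms are deleted.
\end{theorem}

Conversely, every product \eqref{eq:hex} is a commutator. Indeed, with $B'=\al_1B\be_2^{-1}$ and $C'=\be_3^{-1}C\al_2$, it equals $AB'C'A^{-1}B'^{-1}C'^{-1}=[AB',C'A^{-1}]$.

We keep the frames and involutions of Definition~\ref{def:frame}, but now take the \emph{positions} to be the integer points of $\RR/2n\ZZ$, so that each corner carries a letter. A cyclically reduced word \emph{fits} $S$ if it satisfies \eqref{eq:fit} and its corner letters $\al_1,\be_1,\al_2,\be_2,\al_3,\be_3$, listed in cyclic order, satisfy $\al_3\al_2\al_1=\be_3\be_2\be_1=1$. This condition does not depend on where the list starts. Such a word, read from the start of any side, has the form \eqref{eq:hex}. Define $\cW_S$ and $\cW$ as before.

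\begin{lemma}\label{lem:reduce2}
Equation \eqref{eq:reduce} holds for $G=G_1*G_2$.
\end{lemma}

\begin{proof}
We have seen that $\cW$ consists of commutators. Consider the words of length $2n$ that have one of the first two forms in Theorem~\ref{thm:wicks}, or the form \eqref{eq:hex} with $A$, $B$ or $C$ empty. Each is specified by two reduced words of total length at most $n$ and $O(1)$ further choices, so there are $O(nq^n)$ of them.

It remains to show that if $A,B,C$ are nonempty in \eqref{eq:hex}, then no $\al_i$ or $\be_i$ is trivial, for the word then fits a frame. Let $f,g,h$ be the last letters of $A,B^{-1},C$. The word contains $f\al_1g^{-1}$, $h\al_2f^{-1}$ and $g\al_3h^{-1}$, and $\al_i$ is trivial exactly when its two neighbours lie in different factors. As there are only two factors, the number of trivial $\al_i$ is $0$ or $2$. The relation $\al_3\al_2\al_1=1$ excludes $2$. The same argument with first letters applies to the $\be_i$.
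\end{proof}

\begin{lemma}\label{lem:main2}
Put $u=(a-1)/\sqrt a$ and $v=(b-1)/\sqrt b$. Let $\kappa=u^2+v^2$ if $n$ is even, and $\kappa=2uv$ if $n$ is odd. Then
\[
\sum_S|\cW_S|=\frac{\kappa}{24}\,n^3q^n+O(n^2q^n).
\]
\end{lemma}

\begin{proof}
Three letters with product $1$ lie in the same factor. So $\cW_S$ is empty unless alternate corners of $S$ are an even distance apart, that is, unless all side lengths have the parity of $n$. The number of ways to write $n$ as an ordered sum of three positive integers of this parity is $n^2/8+O(n)$. Choosing a starting corner in $2n$ ways produces each frame six times, so there are $n^3/24+O(n^2)$ such frames.

Fix one of them, and note that $\sigma_S(x)=s+t+n-x$ has the same parity as $x$. Fix also one of the two ways of assigning $G_1$ and $G_2$ alternately to the positions. Suppose that $j$ of the two triples of alternate corners are assigned to $G_1$. Each of these triples can be filled in $a(a-1)$ ways. The other $n-3j$ positions of $G_1$ are paired by $\sigma_S$, and each pair can be filled in $a$ ways. This gives
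\[
(a(a-1))^j\,a^{(n-3j)/2}=u^ja^{n/2}
\]
choices for the letters from $G_1$. Likewise, there are $v^{2-j}b^{n/2}$ choices for those from $G_2$. The two assignments have $j=2$ and $j=0$ when $n$ is even, and both have $j=1$ when $n$ is odd. Hence $|\cW_S|=\kappa q^n$.
\end{proof}

\subsection{Two frames rarely fit the same word}

\begin{lemma}\label{lem:transfer}
Lemmas~\ref{lem:rigid}, \ref{lem:pair} and~\ref{lem:orbits} hold for $G_1*G_2$.
\end{lemma}

\begin{proof}
For Lemma~\ref{lem:rigid}, in which $x$ is understood to be a corner of neither frame, we need only check that \eqref{eq:mirror} fails at the two positions adjacent to the side $(s,t)$. These are now the corners $s$ and $t$. Write the word in the form \eqref{eq:hex}, with $A$ on this side. At $y=s$, the equation reads $\be_2=\be_3^{-1}$, which would force $\be_1=1$. At $y=t$, it reads $\al_2=\al_1^{-1}$, which would force $\al_3=1$. Both are impossible, since letters are nontrivial.

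For Lemma~\ref{lem:pair}, assume that $\cW_S\cap\cW_T$ is nonempty, and form the same graph, using $\sigma_S$ and $\sigma_T$ wherever they are defined. As before, $m(x)\ge2$ outside $U$, and $m(x)\ge3$ in $U$ except possibly at the corners of $S$ and $T$, of which there are at most twelve. Fix one of the two alternating assignments of factors, and let $\lambda(x)\in\{a,b\}$ be the number of letters available at $x$. If any word with this assignment fits both frames, then $\lambda$ is constant on components. One letter from each component determines the word, so the number of such words is at most
\[
\prod_x\lambda(x)^{1/m(x)}
\ll\prod_{x\notin U}\lambda(x)^{1/2}\prod_{x\in U}\lambda(x)^{1/3}
\ll q^{n-d}\,q^{2d/3}=q^{n-d/3}.
\]
Here we used that $U$ and its complement each consist of at most two arcs, and that the product of $\lambda$ over an arc of length $\ell$ is $O(q^\ell)$.

The proof of Lemma~\ref{lem:orbits} now applies unchanged. It uses only Lemma~\ref{lem:pair}, the rotation invariance of $\cW$, the inequality $q>1$, and the bound $O(q^j)$ for the number of reduced words of length $j$.
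\end{proof}

Lemmas~\ref{lem:reduce2}, \ref{lem:main2} and~\ref{lem:transfer} give
\[
N_{G_1*G_2}(k)=\frac{\kappa}{48}\,n^2q^n+O(nq^n)
=\frac{\kappa}{192}\,k^2(ab)^{\frac k4}+O\left(k(ab)^{\frac k4}\right).
\]
Substituting
\[
u^2+v^2=\frac{a(b-1)^2+(a-1)^2b}{ab}
\qquad\text{and}\qquad
2uv=\frac{2(a-1)(b-1)}{\sqrt{ab}}
\]
for $\kappa$ yields \eqref{eq:zero} and \eqref{eq:two}, respectively. \qed

\section{Concluding Remarks}\label{sec:conclusion}

Lemma~\ref{lem:orbits} is stronger than the theorems require, by a factor of $n$. The error of size $nq^n$ enters only through the Wicks forms with at most two blocks and through the evaluation of $\sum_S|\cW_S|$. A second term in the asymptotics would thus come from a closer study of these two contributions. Park's question of whether the growth series is rational \cite[Section 4]{park} calls for more precise information about the overlaps than \eqref{eq:overlap} provides.

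In another direction, Culler~\cite{culler} described products of several commutators in $F_r$ by polygons with more sides. One may ask whether the argument given here supplies a relative error of $O(1/k)$ in the corresponding asymptotics of \cite{CCN}. We have not pursued this.

\end{document}
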